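\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\rmd{{\rm d}}

\begin{document}

\title{Scattering of particles by radiation fields: reconstructing the spacetime from the outgoing particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neutral test particles are sent through a sandwich pp-wave made of pure radiation and a gravitational wave, both with arbitrary profile.
The radiation acts on them through a Poynting-Robertson force whose cross section may depend on frequency.
For plane waves, a constant cross section makes the scattering depend on only thirteen numbers, whereas every nonconstant bounded analytic cross section reveals the whole intensity profile. The gravitational waveform stays hidden in both cases.
This changes when the radiation forms a beam of finite width, however weak.
For waves of bounded curvature, the scattering data then determine the entire metric while the beam is on, including both polarizations of the gravitational wave.
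No further assumption is needed for a frequency-dependent cross section. A constant cross section suffices if the wave has no perfectly conjugate wavefronts, and so do geodesics if in addition the beam is on throughout the pulse.
\end{abstract}

\maketitle

\section{Introduction}

Compact binary mergers and other transient sources can emit gravitational waves and intense light in the same event.
Far from the source the two signals travel together, and the matter they cross is left in a different state of motion.
It is natural to ask how much of the radiation field can be inferred from this final state alone.

Garriga and Verdaguer \cite{garriga} computed the classical cross section for geodesics crossing a sandwich plane wave.
The same scattering process underlies the memory effect of exact plane waves \cite{zhang}.
Harte, Mieling, Oancea and Steininger \cite{harte} treated arbitrary waveforms and expressed the scattering of geodesics, massless spinning particles and scalar fields through a few constant memory tensors.
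These probes thus retain only finitely many numbers from the waveform.

Electromagnetic radiation also exerts the drag force of Poynting and Robertson \cite{poynting,robertson}, which was studied in an exact plane wave in Ref.~\cite{bg}.
Bini, Geralico, Haney and Jantzen \cite{bghj} compared the scattering by a test radiation field, a gravitational plane wave and a self-gravitating electromagnetic plane wave, each with constant profile.
They found different outgoing momenta and cross sections, so that the scattering distinguishes these three fields.
Variable electromagnetic profiles were considered in Ref.~\cite{bgho}.
More recently, Audagnotto and Di Piazza \cite{adp} solved the radiation-reaction equation of a charge in arbitrary copropagating electromagnetic and gravitational plane waves, extending a flat spacetime solution \cite{dipiazza}.
All of these works compute the motion in a given field.

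The opposite problem has been studied for Newtonian potentials, which are recovered from the scattering of fast particles by inverting an X-ray transform.
This method was developed by Enss and Weder \cite{enss} in quantum mechanics and by Novikov \cite{novikov} in classical mechanics.
It has been extended to long-range forces \cite{jollivet} and to perturbations of a given time-dependent oscillator \cite{ishida}.
There the unperturbed motion is known in advance.
In our problem it is governed by the gravitational wave, which is itself unknown and is not a small perturbation at any velocity.

In the present paper we pass from the three fields of Ref.~\cite{bghj} to pp-waves with arbitrary profiles and solve the inverse problem for two classes of them.
For plane waves we identify exactly what the scattering determines.
Our main result concerns a light beam of finite width, of the kind introduced by Bonnor \cite{bonnor}, accompanied by an arbitrary gravitational plane wave.
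We show that the scattering then determines the metric itself, that is, a function of three variables for the beam and two functions of one variable for the wave.
The derivation combines the high-velocity method with the description of a plane wave as a curve of Lagrangian planes (see, e.g., Ref.~\cite{holland}).
To our knowledge this uniqueness result is new, as is the recovery of the intensity profile in Sec.~III.

\section{Scattering of particles by a pp-wave}

Consider the metric and energy-momentum tensor
\beq
\label{metric}
\rmd s^2=-2\,\rmd u\,\rmd v-2V(u,x)\,\rmd u^2+\rmd x\cdot\rmd x\,,\qquad
T=\rho(u,x)\,k\otimes k\,,\qquad k=\partial_v\,,
\eeq
where $x\in\mathbb R^2$, $\rho\ge0$ and $G=c=1$.
The null vector $k$ is covariantly constant, the curvature components are $R_{uiuj}=\partial_i\partial_jV$, and Einstein's equations reduce to \cite{exact}
\beq
\label{einstein}
\Delta V=8\pi\rho\,.
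\eeq
We take $V$ and $\rho$ to be smooth in the wave zone $0\le u\le u_1$ and zero in the flat zones on either side.
The curvature components are assumed bounded.

The radiation has wave vector $\omega k$, with $\omega$ a given constant.
For a particle with mass $\mu$, 4-velocity $U$ and proper time $\tau$, we set
\beq
w=\frac{\rmd\tau}{\rmd u}=-\frac1{k\cdot U}>0\,,\qquad f(w)=\frac{\sigma(\omega/w)}{\mu}\,.
\eeq
Here $\sigma$ is the radiation-pressure cross section, evaluated at the frequency $\omega/w$ seen by the particle.
Three kinds of particles will be considered:
\begin{itemize}
\item {\it geodesic} particles, with $\sigma=0$;
\item {\it gray} particles, with $\sigma$ a positive constant, as in Ref.~\cite{bghj};
\item {\it dispersive} particles, with $\sigma$ nonconstant, bounded, real analytic on $[0,\infty)$ and positive at positive frequencies.
\end{itemize}
The cross section of a damped oscillator is an example of the last kind. The function $f$ is regarded as known.

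With $P(U)=g+U\otimes U$, the Poynting-Robertson equation of motion is
\beq
\label{PR}
\nabla_UU^\alpha=-f\,P(U)^\alpha{}_\beta T^\beta{}_\gamma U^\gamma
=\frac{f\rho}{w}\left(k^\alpha-\frac{U^\alpha}{w}\right).
\eeq
Let a prime denote $\rmd/\rmd u$.
Contracting Eq.~(\ref{PR}) with $k$ gives $w'=f\rho$.
The transverse components read
\beq
\frac{x''+\nabla V}{w^2}-\frac{w'x'}{w^3}=-\frac{f\rho\,x'}{w^3}\,,
\eeq
in which the two drag terms cancel. Using also $U\cdot U=-1$, we obtain
\beq
\label{motion}
x''=-\nabla V(u,x)\,,\qquad w'=f(w)\,\rho(u,x)\,,\qquad v'=\tfrac12|x'|^2-V+\tfrac12w^2\,.
\eeq
The transverse path $x(u)$ is therefore that of a geodesic for every $\sigma$.
Since $f$ and the Hessian of $V$ are bounded, every particle crosses the wave zone.

Write $p=x'$, and let the subscripts $0$ and $1$ denote values at $u=0$ and $u=u_1$.
The {\it scattering map} sends $(x_0,p_0,w_0)$ to $(x_1,p_1,w_1,v_1-v_0)$.
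It relates the incoming straight world line to the outgoing one and involves no measurement inside the wave.
Its {\it transverse part} sends $\xi=(x_0,p_0)\in\mathbb R^4$ to $(x_1,p_1)$.

For each $\xi$ we introduce the exposure and the action
\beq
Z(u)=\int_0^u\rho(s,x(s))\,\rmd s\,,\qquad
S(\xi)=\int_0^{u_1}\left(\tfrac12|x'|^2-V\right)\rmd u\,,
\eeq
neither of which depends on $w_0$. The usual first variation formula gives
\beq
\label{dS}
\rmd S=p_1\cdot\rmd x_1-p_0\cdot\rmd x_0\,.
\eeq
When $\sigma\neq0$, define $q(w)=\int_1^w\rmd\bar w/f(\bar w)$, and let $h(q)=w^2/2$.
Since $f$ is bounded, $q\to\infty$ as $w\to\infty$.
The last two equations (\ref{motion}) then have the solution
\beq
\label{solution}
q(w(u))=q_0+Z(u)\,,\qquad v_1-v_0=S(\xi)+\int_0^{u_1}h(q_0+Z(u))\,\rmd u\,,
\eeq
with $q_0=q(w_0)$. In particular $w_0$ and $w_1$ determine the total exposure $Z_1=Z(u_1)$.

\section{Information carried by the particles after the interaction}

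We now fix $\xi$ and vary $w_0$ in an open interval.
Throughout the paper, a tilde refers to a second spacetime with the same duration $u_1$.

\subsection{Gray particles}

For constant $f$ we have $w=w_0+fZ$, so that
\beq
\label{gray}
v_1-v_0=\tfrac12u_1w_0^2+fM_1w_0+\left(S+\tfrac12f^2M_2\right),\qquad M_n=\int_0^{u_1}Z(u)^n\,\rmd u\,.
\eeq
Besides $(x_1,p_1)$, the data consist of the three numbers $Z_1$, $M_1$ and $S+f^2M_2/2$.

\subsection{Dispersive particles}

Suppose that two spacetimes give the same $w_1$ and $v_1-v_0$ for all $w_0$ in the interval. Then $Z_1=\tilde Z_1$.
Let $\nu$ be the image of the measure $\rmd u$ under the map $u\mapsto Z(u)$, and let $\eta=\nu-\tilde\nu$, a signed measure on $[0,Z_1]$.
By Eq.~(\ref{solution}), $\int h(q+Z)\,\rmd\eta(Z)$ is constant for $q$ in an interval.
Since $h$ is analytic, it is constant for all larger $q$ too. Hence
\beq
\label{conv}
\int_0^{Z_1}\gamma(q+Z)\,\rmd\eta(Z)=0\,,\qquad \gamma=\frac{\rmd^3h}{\rmd q^3}\,.
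\eeq

To find the behavior of $\gamma$ at large $q$, regard $f$ as a function of $\epsilon=1/w$, which is analytic at $\epsilon=0$.
From $\rmd/\rmd q=-\epsilon^2f\,\rmd/\rmd\epsilon$ we find
\beq
\frac{\rmd h}{\rmd q}=\frac f\epsilon\,,\qquad
\frac{\rmd^2h}{\rmd q^2}=f^2-\frac\epsilon2\frac{\rmd(f^2)}{\rmd\epsilon}\,,\qquad
\gamma=-\epsilon^2f\frac{\rmd}{\rmd\epsilon}\left(f^2-\frac\epsilon2\frac{\rmd(f^2)}{\rmd\epsilon}\right).
\eeq
If $\gamma$ vanished identically, we would have $f^2=c_1+c_2\epsilon^2$.
Boundedness would force $c_2=0$, and the particle would be gray.
Therefore $\gamma\sim c\,w^{-j}$ as $w\to\infty$, with $c\ne0$ and $j\ge2$.
Moreover $0\le w(q+Z)-w(q)\le Z\sup f$. It follows that
\beq
\label{slow}
\gamma(q)\to0\,,\qquad \frac{\gamma(q+Z)}{\gamma(q)}\to1\qquad(q\to\infty)\,,
\eeq
uniformly for $0\le Z\le Z_1$.

Dividing Eq.~(\ref{conv}) by $\gamma(q)$ and taking the limit gives $\int\rmd\eta=0$.
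The primitive $\eta_1(Z)=\eta([0,Z])$ then satisfies
\beq
\frac{\rmd}{\rmd q}\int_0^{Z_1}\gamma(q+Z)\,\eta_1(Z)\,\rmd Z
=\int_0^{Z_1}\left[\gamma(q+Z_1)-\gamma(q+Z)\right]\rmd\eta(Z)=0\,.
\eeq
The integral being differentiated is thus constant, and by Eq.~(\ref{slow}) the constant is zero.
So the measure $\eta_1\rmd Z$ obeys Eq.~(\ref{conv}) as well, and the argument can be repeated.
Every iterated primitive of $\eta$ has zero integral, which means that $\int(Z_1-Z)^n\rmd\eta=0$ for all $n\ge0$.
By the Weierstrass approximation theorem, $\eta=0$.

Finally, $Z(u)$ is continuous and nondecreasing, so it is determined by $\nu([0,a])=\max\{u:Z(u)\le a\}$.
Thus $Z=\tilde Z$, and differentiation gives the following.

\medskip
\noindent{\bf Result 1.} {\it For dispersive particles with a given $\xi$, the values of $w_1$ and $v_1-v_0$ on any open interval of $w_0$ determine the intensity $\rho(u,x(u))$ along the path at every $u\in[0,u_1]$.}

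\section{Scattering of particles by a plane wave}

A plane wave has $V=\frac12x\cdot K(u)x$, with $K$ symmetric and ${\rm tr}\,K=8\pi\rho(u)$.
The trace-free part of $K$ is the gravitational waveform.
The solutions of $x''=-Kx$ are
\beq
\label{Phi}
\begin{pmatrix}x\\p\end{pmatrix}=\Phi(u)\,\xi\,,\qquad
\Phi=\begin{pmatrix}X\\X'\end{pmatrix},\qquad X=(A\ \ B)\,,\qquad \Phi(0)=1\,,
\eeq
where $A$ and $B$ are $2\times2$ matrices.
The matrix $\Phi$ is symplectic with respect to $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, written in $2\times2$ blocks. Explicitly,
\beq
\label{sympl}
XJX^T=X'JX'^T=0\,,\qquad XJX'^T=1\,,
\eeq
and for all $\xi,\zeta\in\mathbb R^4$
\beq
\label{wronsk}
\xi\cdot J\zeta=X\xi\cdot X'\zeta-X'\xi\cdot X\zeta\,.
\eeq

Here $Z$ does not depend on $\xi$, and $S=\frac12(x_1\cdot p_1-x_0\cdot p_0)$.
The outgoing transverse momentum per unit mass is $Q=p_1/w_1$.
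Whenever $\det A'(u_1)\neq0$, the classical cross section at fixed incoming momentum is therefore
\beq
\rmd\sigma_{\rm class}=\rmd^2x_0=\frac{w_1^2\,\rmd^2Q}{|\det A'(u_1)|}\,.
\eeq
For $K=b^2{\rm diag}(1,-1)$ the denominator is $b^2|\sin bu_1|\sinh bu_1$ and $w_1=w_0$.
For $K=b^2{\rm diag}(1,1)$ it is $b^2\sin^2bu_1$, and gray particles have $w_1=w_0+fb^2u_1/4\pi$.
With $w_0=-1/p_v$, these are the two cross sections of Ref.~\cite{bghj}.

Equations (\ref{solution}) and (\ref{gray}), together with Result 1, now give a complete classification. Its geodesic part is known \cite{harte}.

\medskip
\noindent{\bf Result 2.} {\it Two plane waves of equal duration have the same scattering map if and only if they have the same $\Phi(u_1)$ and, in addition, the same $Z_1,M_1,M_2$ in the case of gray particles, or the same function $\rho(u)$ in the case of dispersive particles.}
\medskip

Since ${\rm Sp}(4,\mathbb R)$ has dimension ten, gray particles measure only thirteen numbers.
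None of the three kinds of particles determines the gravitational waveform.
Indeed, add to $K$ an eleven-parameter linear family of trace-free perturbations, which leaves $\rho$ unchanged.
By invariance of domain, the continuous map from the parameters to $\Phi(u_1)$ is not injective on any open set.
Arbitrarily close to any plane wave there are thus two different waveforms that scatter all these particles identically.

\section{Scattering of particles by a beam of finite width}

From now on $\rho$ and its derivatives decay faster than any power of $|x|$, uniformly in $u$.
This includes Gaussian beams and beams of compact cross section.
We say that the beam is {\it on} at $u$ if $\rho(u,\cdot)$ is not identically zero.
The potential of the beam satisfies
\beq
\label{W}
W(u,x)=4\int\rho(u,y)\ln|x-y|\,\rmd^2y\,,\qquad
|\nabla W|\le\frac{C}{1+|x|}\,,\qquad|\nabla\nabla W|\le\frac{C}{(1+|x|)^2}\,.
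\eeq
The difference $V-W$ is harmonic in $x$ and has bounded Hessian. By Liouville's theorem it is a polynomial of degree at most two.

The change of coordinates $x=\hat x+\beta(u)$, $v=\hat v+\beta'\cdot\hat x+e(u)$ preserves the form (\ref{metric}), with
$\hat V=V(u,\hat x+\beta)+\beta''\cdot\hat x+e'-|\beta'|^2/2$.
There is a unique choice with $\beta(0)=\beta'(0)=0$ and $e(0)=0$ that removes the linear and constant terms of the polynomial.
Dropping the hats, we arrive at the {\it normal form}
\beq
\label{normal}
V=\tfrac12x\cdot K(u)x+W(u,x)\,,\qquad {\rm tr}\,K=0\,.
\eeq
Every solution of Eq.~(\ref{einstein}) in our class is thus a beam plus a vacuum plane wave of arbitrary amplitude and polarization.
This change of coordinates does not affect $\xi$, the exposure $Z(u)$ or the Jacobian $\partial(x_1,p_1)/\partial\xi$.
These are the only quantities that will enter the reconstruction, so both spacetimes may be put in normal form.

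Let $X$ and $\Phi$ be defined by Eq.~(\ref{Phi}) with the matrix $K$ of Eq.~(\ref{normal}), and set
\beq
\Lambda(u)=\ker X(u)\,.
\eeq
This 2-plane consists of the initial states that the gravitational wave alone would bring to $x=0$ at the time $u$.
Since $\Phi$ is invertible, $X'(u)$ maps $\Lambda(u)$ isomorphically onto $\mathbb R^2$.
Two distinct wavefronts $s,\bar s\in[0,u_1]$ are conjugate if $\Lambda(s)\cap\Lambda(\bar s)\ne\{0\}$. We call them {\it perfectly conjugate} if $\Lambda(s)=\Lambda(\bar s)$.

We recall why each $s$ has only finitely many conjugate wavefronts.
Otherwise there would be distinct $s_n\to\bar s$ and unit vectors $\zeta_n\in\Lambda(s)\cap\Lambda(s_n)$ converging to some $\zeta\in\Lambda(s)\cap\Lambda(\bar s)$.
Evaluating Eq.~(\ref{wronsk}) first at $s$ and then at $\bar s$ would give
\beq
0=\zeta_n\cdot J\zeta=X(\bar s)\zeta_n\cdot X'(\bar s)\zeta=(\bar s-s_n)\left(|X'(\bar s)\zeta|^2+o(1)\right),
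\eeq
which is impossible because $X'(\bar s)\zeta\neq0$.
Consequently, if $s$ has no perfectly conjugate wavefront, then for all $\zeta\in\Lambda(s)$ outside finitely many lines, $s$ is the only zero of $X(u)\zeta$ in $[0,u_1]$.
We call such a vector $\zeta$ {\it simple}.

\subsection{Fast particles}

Variation of constants, with $\Phi^{-1}=-J\Phi^TJ$, turns the transverse equation into
\beq
\label{duhamel}
\begin{pmatrix}x\\p\end{pmatrix}=\Phi(u)\left[\xi+J\int_0^uX(s)^T\nabla W(s,x(s))\,\rmd s\right].
\eeq
Take $\xi=\lambda\zeta+\xi_0$, with $\zeta\ne0$ and $\xi_0$ fixed, and let $\lambda\to\infty$.
At each zero $s_j$ of $X(u)\zeta$, the derivative $\theta_j=X'(s_j)\zeta$ is nonzero.
The zeros are therefore finite in number, and $|X(u)\zeta|\ge c\,d(u)$ for some $c>0$.
Here $d(u)$ is the distance to the nearest zero, or $d=1$ if there is none.

Since $\nabla W$ is bounded, Eq.~(\ref{duhamel}) gives $x(u)=\lambda X(u)\zeta+O(1)$. Hence
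\beq
\label{lower}
1+|x(u)|\ge c'\,[1+\lambda\,d(u)]
\eeq
with $c'>0$ independent of $\lambda$.
By Eq.~(\ref{W}) and dominated convergence, the integral in Eq.~(\ref{duhamel}) then tends to zero uniformly in $u$.
Near a zero we thus have
\beq
x(s_j+t/\lambda)\to y_j+t\theta_j\,,\qquad y_j=X(s_j)\xi_0\,.
\eeq

Let $F(u,x)$ be continuous, with $|F|\le C(1+|x|)^{-2}$.
Split $[0,u_1]$ according to the nearest zero and substitute $u=s_j+t/\lambda$.
By Eq.~(\ref{lower}) the integrand is bounded by a multiple of $(1+|t|)^{-2}$, so that
\beq
\label{limit}
\lambda\int_0^{u_1}F(u,x(u))\,\rmd u\ \to\ \sum_j\int F(s_j,y_j+t\theta_j)\,\rmd t\,.
\eeq
The $t$ integrals extend over the real line, or over a half-line if $s_j$ is $0$ or $u_1$.
Choosing for $F$ the product of $\rho$ and a continuous function of $u$ shows that, in the sense of weak convergence of measures,
\beq
\label{measure}
\lambda\,\rho(u,x(u))\,\rmd u\ \to\ m=\sum_jm_j\,\delta_{s_j}\,,\qquad
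m_j=\int\rho(s_j,y_j+t\theta_j)\,\rmd t\ge0\,.
\eeq

Suppose now that two spacetimes have the same scattering map.
We first show, for each kind of particle, that they have the same planes $\Lambda$.

\subsection{Dispersive particles}

By Result 1 the left-hand side of Eq.~(\ref{measure}) is the same in both spacetimes, so $m=\tilde m$.
Let the first beam be on at $s\in(0,u_1)$, and take any nonzero $\zeta\in\Lambda(s)$.
Since $X(s)$ is onto, we can choose $\xi_0$ with $\rho(s,X(s)\xi_0)>0$.
Then $m$ has an atom at $s$, and so does $\tilde m$. This requires $\tilde X(s)\zeta=0$. Therefore
\beq
\label{same}
\tilde\Lambda(s)=\Lambda(s)\,.
\eeq

\subsection{Gray particles}

By Eq.~(\ref{gray}), the two spacetimes have the same functions $Z_1$, $M_1$ and $S+f^2M_2/2$ of $\xi$.
In the coordinates in which the scattering maps agree, Eq.~(\ref{dS}) shows that $S-\tilde S$ is constant. Hence $M_2-\tilde M_2$ is constant.
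This constant vanishes, because $0\le M_2\le u_1Z_1^2$ and $Z_1\to0$ for fast particles.

The three functions $Z_1,M_1,M_2$ determine the following integrals of $m$:
\begin{align}
\int\rmd m&=\lim\lambda Z_1\,,\qquad\int u\,\rmd m=\lim\lambda\,(u_1Z_1-M_1)\,,\nonumber\\
\iint|u-\bar u|\,\rmd m(u)\,\rmd m(\bar u)&=\lim2\lambda^2(Z_1M_1-M_2)\,.
\label{moments}
\end{align}
The last formula follows from $\iint|u-\bar u|\,\rmd Z(u)\,\rmd Z(\bar u)=2\int Z(Z_1-Z)\,\rmd u$.
For a nonnegative measure, the double integral vanishes only if the measure is concentrated at one point.
So whenever $m$ is a multiple of $\delta_s$, Eqs.~(\ref{moments}) force $\tilde m=m$.

Let the first beam be on at $s\in(0,u_1)$, and suppose that $s$ has no perfectly conjugate wavefront in the first spacetime.
For simple $\zeta\in\Lambda(s)$ the measure $m$ is a multiple of $\delta_s$, so $\tilde m=m$ for every $\xi_0$.
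Choosing $\xi_0$ as in the previous subsection gives $\tilde X(s)\zeta=0$.
The simple vectors span $\Lambda(s)$, and Eq.~(\ref{same}) follows again.

\subsection{Geodesic particles}

Here we use only the transverse part of the scattering map.
We assume that both beams are on for $0<u<u_1$ and that neither spacetime has perfectly conjugate wavefronts.

Let $Y(u)$ be the derivative with respect to $\xi$ of the square bracket in Eq.~(\ref{duhamel}). It satisfies
\beq
Y'=JX^T(\nabla\nabla W)XY\,,\qquad Y(0)=1\,,\qquad\frac{\partial(x_1,p_1)}{\partial\xi}=\Phi(u_1)Y(u_1)\,.
\eeq
By Eqs.~(\ref{W}) and (\ref{lower}), $\int|\nabla\nabla W|\,\rmd u=O(1/\lambda)$ along a fast path. Iteration then gives
\beq
Y(u_1)=1+J\int_0^{u_1}X^T(\nabla\nabla W)X\,\rmd u+O(\lambda^{-2})\,.
\eeq
The Jacobian tends to $\Phi(u_1)$, which is thus the same in both spacetimes. So are $\Lambda(u_1)$ and the function $Y(u_1)$ of $\xi$.

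Take $\zeta$ outside $\Lambda(0)\cup\Lambda(u_1)$, so that all zeros $s_j$ are interior in both spacetimes.
The symmetric matrix $\int\nabla\nabla W(s_j,y_j+t\theta_j)\,\rmd t$ annihilates $\theta_j$, because $\nabla W$ vanishes at infinity. Its trace is $8\pi m_j$.
It therefore equals $8\pi m_jn_jn_j^T$, where $n_j$ is a unit vector orthogonal to $\theta_j$.
Equation (\ref{limit}) now yields
\beq
\label{rank}
\lambda J^{-1}[Y(u_1)-1]\ \to\ 8\pi\sum_jm_j\,\ell_j\ell_j^T\,,\qquad\ell_j=X(s_j)^Tn_j\ne0\,.
\eeq

Fix $s\in(0,u_1)$, a simple $\zeta\in\Lambda(s)$, and $\xi_0$ with $\rho(s,X(s)\xi_0)>0$.
In the first spacetime the limit (\ref{rank}) is a positive multiple of a single $\ell\ell^T$.
In the second it is a sum of nonnegative terms, so some $\tilde\ell_j$ must be parallel to $\ell$.
Equation (\ref{wronsk}) gives
\beq
X(s)^T\theta=J\zeta=\tilde X(\tilde s_j)^T\tilde\theta_j\,.
\eeq
The row spaces of $X(s)$ and $\tilde X(\tilde s_j)$ are thus both spanned by $J\zeta$ and $\ell$. Hence $\Lambda(s)=\tilde\Lambda(\tilde s_j)$.

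Exchanging the two spacetimes and taking closures, we see that $\Lambda$ and $\tilde\Lambda$ trace the same curve in the Grassmannian of 2-planes.
Both parametrizations are injective by assumption.
Both are immersions, because $X'(u)$ does not annihilate $\Lambda(u)$.
There is therefore a diffeomorphism $\chi$ of $[0,u_1]$ such that
\beq
\label{reparam}
\tilde\Lambda(\chi(u))=\Lambda(u)\,,\qquad\chi(0)=0\,.
\eeq

\subsection{Reconstruction of the metric}

The three cases can be completed together.
For particles with drag, Eq.~(\ref{reparam}) holds with $\chi(u)=u$ on any interval where Eq.~(\ref{same}) has been established.

Equality of the kernels means that $\tilde X(\chi)=RX$, with $R(u)$ a smooth invertible $2\times2$ matrix.
Then $\chi'\tilde X'(\chi)=R'X+RX'$.
Inserting these expressions into Eqs.~(\ref{sympl}) for the second spacetime gives
\beq
RR^T=\chi'\,1\,,\qquad R'R^T=RR'^T\,.
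\eeq
The first relation says that $R=rO$, with $r=\sqrt{\chi'}$ and $O$ orthogonal.
The second says that the antisymmetric matrix $O'O^T$ is also symmetric, so $O$ is constant. Thus
\beq
\label{XX}
\tilde X(\chi)=rOX\,,\qquad\tilde X'(\chi)=O\left(\frac{r'}{r^2}X+\frac1rX'\right).
\eeq
Differentiating once more, and using $X''=-KX$ and the fact that $X$ has rank two, we find
\beq
\label{KK}
r^4\,O^T\tilde K(\chi)\,O=K+r\left(\frac1r\right)''1\,.
\eeq

For particles with drag $r=1$, and so $\tilde K=OKO^T$.
If the interval starts at $u=0$, then $\tilde X(0)=X(0)$ gives $O=1$.
For geodesics, the trace of Eq.~(\ref{KK}) gives $(1/r)''=0$.
Equations (\ref{XX}) at $u=0$ give $O=1$, $r(0)=1$ and $r'(0)=0$.
Hence $r=1$, $\chi(u)=u$ and $\tilde K=K$. This recovers the gravitational wave.

It remains to recover the beam.
Fix $s$ in the interval and $\zeta\in\Lambda(s)$, taken to be simple in the gray and geodesic cases.
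Put $y=X(s)\xi_0$ and $\theta=X'(s)\zeta$.
By Eq.~(\ref{XX}), the corresponding vectors in the second spacetime are $Oy$ and $O\theta$.
The weights of $m$ and $\tilde m$ at $s$ are equal.
For particles with drag this follows from $m=\tilde m$. For geodesics it follows from Eq.~(\ref{rank}), which now has a single term with the same $\ell\ell^T$ in both spacetimes.
Therefore
\beq
\int\rho(s,y+t\theta)\,\rmd t=\int\tilde\rho\big(s,O(y+t\theta)\big)\,\rmd t\,.
\eeq
This holds for all $y$ and for all but finitely many directions $\theta$, and by continuity for all directions.
A rapidly decreasing function on the plane is determined by its line integrals \cite{helgason}, so $\tilde\rho(s,Ox)=\rho(s,x)$.
Equations (\ref{W}) and (\ref{normal}) then give $\tilde V(s,Ox)=V(s,x)$. We have proved the main result.

\medskip
\noindent{\bf Result 3.} {\it Consider two sandwich pp-waves of equal duration, each with bounded curvature and radiation of finite width. Suppose that they have the same scattering map for one kind of particle, and let $V$ and $\tilde V$ be their normal forms.

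(a) For dispersive particles, on every open interval of $u$ in which the first beam is on, $\tilde V(u,Ox)=V(u,x)$ for a constant orthogonal matrix $O$. The corresponding regions are therefore isometric. If the interval starts at $u=0$, then $O=1$.

(b) For gray particles the same holds, provided that in the first spacetime no wavefront of the interval has a perfectly conjugate wavefront.

(c) If both beams are on for $0<u<u_1$ and neither spacetime has perfectly conjugate wavefronts, then equality of the transverse parts alone implies $\tilde V=V$.}

\section{Discussion}

We have asked what the outgoing particles reveal about an unknown radiation field, and the answer depends on its transverse structure.
For a plane wave, the force law of Ref.~\cite{bghj} yields thirteen numbers.
Any frequency dependence in the class considered here adds the full intensity profile, but the gravitational waveform remains undetermined.
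For a beam of finite width, the same scattering experiment determines the metric.
Result 3 places no lower bound on the power or width of the beam and no smallness condition on the gravitational wave.
Part (c) also applies to particles of unknown cross section and to light rays, since they all follow the same transverse paths.

The mechanism is easiest to see when $A(u)$ is invertible throughout the wave zone.
A fast particle then meets the beam at the time $s$ when, to leading order, $x_0=-\Sigma(s)p_0$, with $\Sigma=A^{-1}B$.
For a gray particle, Eqs.~(\ref{moments}) show that this time can be read from the outgoing data as
\beq
s=u_1-\lim\frac{M_1}{Z_1}\,.
\eeq
Recording which particles meet the beam, and when, gives the matrix $\Sigma(s)$.
Equations (\ref{sympl}) imply $\Sigma'=(A^TA)^{-1}$, and $A^TA$ is the transverse metric of the gravitational wave in Rosen coordinates.
For the gravitational wave of Ref.~\cite{bghj}, one has $\Sigma=b^{-1}{\rm diag}(\tan bu,\tanh bu)$, which returns the metric ${\rm diag}(\cos^2bu,\cosh^2bu)$.

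The requirement that the beam be on cannot be dropped.
In an interval where $\rho=0$ the spacetime is a plane wave, and the argument of Sec.~IV produces different waveforms there with identical scattering.
The condition on perfectly conjugate wavefronts in parts (b) and (c) allows ordinary caustics.
It holds, for instance, for every linearly polarized wave whose profile does not change sign, because no solution in the defocusing direction vanishes twice.
This includes the gravitational wave of Ref.~\cite{bghj} with any duration.
Whether the condition can be removed for gray and geodesic particles is left open.

These results assume exact data, and the reconstruction uses arbitrarily large initial offsets and transverse velocities $p_0$.
An application to observations would also require stability estimates for a bounded range of initial states, which we have not derived.

\begin{thebibliography}{99}

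\bibitem{garriga}
J. Garriga and E. Verdaguer, Phys. Rev. D {\bf 43}, 391 (1991).

\bibitem{zhang}
P.-M. Zhang, C. Duval, G. W. Gibbons and P. A. Horvathy, {\it The memory effect for plane gravitational waves}, arXiv:1704.05997.

\bibitem{harte}
A. I. Harte, T. B. Mieling, M. A. Oancea and E. Steininger, {\it Gravitational wave memory and its effects on particles and fields}, arXiv:2407.00174.

\bibitem{poynting}
J. H. Poynting, Phil. Trans. R. Soc. A {\bf 202}, 525 (1904).

\bibitem{robertson}
H. P. Robertson, Mon. Not. R. Astron. Soc. {\bf 97}, 423 (1937).

\bibitem{bg}
D. Bini and A. Geralico, Phys. Rev. D {\bf 85}, 044001 (2012).

\bibitem{bghj}
D. Bini, A. Geralico, M. Haney and R. T. Jantzen, {\it Scattering of particles by radiation fields: a comparative analysis}, arXiv:1408.5260.

\bibitem{bgho}
D. Bini, A. Geralico, M. Haney and A. Ortolan, {\it Particle dynamics and deviation effects in the field of a strong electromagnetic wave}, arXiv:1408.5486.

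\bibitem{adp}
G. Audagnotto and A. Di Piazza, {\it Exact solution of the DeWitt-Brehme-Hobbs equation in copropagating electromagnetic and gravitational waves}, arXiv:2509.07052.

\bibitem{dipiazza}
A. Di Piazza, Lett. Math. Phys. {\bf 83}, 305 (2008).

\bibitem{enss}
V. Enss and R. Weder, J. Math. Phys. {\bf 36}, 3902 (1995).

\bibitem{novikov}
R. G. Novikov, Ark. Mat. {\bf 37}, 141 (1999).

\bibitem{jollivet}
A. Jollivet, {\it Inverse scattering at high energies for the multidimensional Newton equation in a long range potential}, arXiv:1306.3638.

\bibitem{ishida}
A. Ishida, {\it Quantum inverse scattering for time-decaying harmonic oscillators}, arXiv:2307.06686.

\bibitem{bonnor}
W. B. Bonnor, Commun. Math. Phys. {\bf 13}, 163 (1969).

\bibitem{holland}
J. Holland and G. Sparling, {\it Sachs equations and plane waves, I: Rosen universes}, arXiv:2402.07036.

\bibitem{exact}
H. Stephani, D. Kramer, M. MacCallum, C. Hoenselaers and E. Herlt, {\it Exact Solutions of Einstein's Field Equations}, 2nd ed. (Cambridge University Press, Cambridge, 2003).

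\bibitem{helgason}
S. Helgason, {\it The Radon Transform}, 2nd ed. (Birkh\"auser, Boston, 1999).

\end{thebibliography}
\end{document}
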